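\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\title[Powers modulo one]{Powers modulo one with prescribed targets and a question of Kahane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every real sequence $(y_n)$, every $0<\ve<1/2$ and every $X>1/\ve$, the set of $x\in(1,X]$ such that $\|x^n-y_n\|<\ve$ for all large $n$ has Hausdorff dimension exactly $\log(2\ve X)/\log X$. This determines a dimension left open by Kahane, except in a bounded range of values of $\ve X$. The proof turns any strategy for a simple nested interval game into one which branches at the optimal rate.
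\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Koksma \cite{Ko}, the powers of almost every $x>1$ are uniformly distributed modulo one. For exceptional $x$ they can shadow any sequence given in advance. To be precise, let $\|\cdot\|$ denote the distance to the nearest integer, take $0<\ve<1/2$ and a real sequence $y=(y_n)$, and put
\[
E(\ve,y)=\{x>1:\|x^n-y_n\|<\ve\text{ for all large }n\}.
\]
This null set has Hausdorff dimension one; see Pollington \cite{P}, Bugeaud and Moshchevitin \cite{BM}, and Kahane \cite{Ka}. Kahane also showed that its intersection with a bounded interval $(1,X]$ has dimension less than one, and left open the question of the value of that dimension.

There is a natural guess. Near $X$, an interval on which the $n$th inequality holds should contain on average $2\ve X$ intervals on which the next one holds, which suggests the value $\log(2\ve X)/\log X$. Estimates of this type, for powers and for more general sequences of functions, have been obtained from nested interval constructions; the closest work is that of Baker \cite{Ba} and of Bugeaud, Liao and Rams \cite{BLR}. A step by step count, however, gives the number of subintervals only up to a bounded additive error. This does no harm if that number tends to infinity. When $\ve$ and $X$ are fixed it changes the exponent, and one has to show that no choice of $y$ can bias the rounding errors. In this paper we prove

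\begin{thm}\label{thm:main}
For every $0<\ve<1/2$, every sequence $y$ and every $X>1$,
\begin{equation}\label{eq:main}
\dim\big(E(\ve,y)\cap(1,X]\big)\le\max\Big(0,\frac{\log(2\ve X)}{\log X}\Big).
\end{equation}
Equality holds whenever $X>1/\ve$. It also holds for any given $X>1$ once $\ve$ is close enough to $1/2$, namely if $1-2\ve<1/(4gX^g)$ for some $g\in\N$ with $X^g>2g+6$.
\end{thm}

The main point is the equality, since the definition of $E(\ve,y)$ does not allow even a sparse infinite set of exceptional $n$. We do not prove equality throughout the remaining range $1<2\ve X\le2$; see \S\ref{sec:range}.

On short intervals, consecutive powers of $x$ look like a geometric progression shifted by phases over which we have no control. We therefore let an opponent choose the phases. In \S\ref{sec:casc} we introduce weighted cascades and show that he cannot make their mass grow exponentially (Theorem \ref{thm:casc}). The plan of that proof, which combines submultiplicative $L^q$ norms with flattening under convolution, is due to Shmerkin \cite{Sh}. The use of exponential separation and of the Berry--Esseen theorem follows Hochman \cite{H}; see \cite{LMP,RS} for related flattening results. In \S\ref{sec:game} we derive \emph{lower} bounds from this upper bound. Given a strategy which always survives, we can bet on any bias in the phases; Theorem \ref{thm:casc} limits the winnings, so bias must be rare. A stronger form of Theorem \ref{thm:main}, with arcs replaced by Jordan measurable sets, is proved in \S\ref{sec:dim}, and \S\ref{sec:rem} contains some further remarks.

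\section{Weighted cascades}\label{sec:casc}

We write $\T=\R/\Z$, give $\T^n$ the supremum metric, and denote Lebesgue and Haar measure by $|\cdot|$.

\subsection{Separated numbers}
Say that $\alpha>1$ is {\sl separated\/} if for every $H$ there is $C$ such that $|Q(\alpha)|\ge e^{-Cn}$ for all $n\ge1$ and all nonzero integer polynomials $Q$ of degree at most $n$ with coefficients in $[-H,H]$. The following fact is standard.

\begin{lem}\label{lem:sep}
The set of $\alpha>1$ which are not separated has Hausdorff dimension zero.
\end{lem}

\begin{proof}
Fix $H$ and $0<r_0<r_1<r_2<1$. For $Q$ as above let $F(z)=z^{\deg Q}Q(1/z)$, so that $|Q(\alpha)|\ge|F(1/\alpha)|$. We have $|F(0)|\ge1$ and $|F(z)|\le H/(1-r_2)$ for $|z|\le r_2$. By Jensen's formula the number of zeros $z_i$ of $F$ in $|z|\le r_1$ is at most some $K\ge1$ independent of $Q$. The quotient $F(z)/\prod(z-z_i)$ is uniformly bounded on $|z|\le r_2$, has no zeros in $|z|\le r_1$, and has modulus at least one at $0$. By Harnack's inequality its modulus is at least some $c>0$ on $|z|\le r_0$.

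Hence for large $C$ the set of $z\in(0,r_0]$ with $|F(z)|<e^{-Cn}$ is covered by $K$ intervals of length $2(e^{-Cn}/c)^{1/K}$. It remains to note that for every $s>0$ the sum $\sum_{n\ge1}(2H+1)^{n+1}e^{-sCn/K}$ tends to zero as $C\to\infty$.
\end{proof}

\subsection{Definitions}\label{sec:defs}
Fix $\alpha>1$ and $\ell\in\N$ with $\Lambda=\alpha^\ell\ge2$, and put
\[
\lambda_n=(\alpha,\alpha^2,\dots,\alpha^{\ell n}),\qquad\lambda=\lambda_1.
\]
A {\sl rule\/} is a Borel function $a:\T^\ell\times[0,1]\to[0,\Lambda]$ whose integral is at most one. A family $\cA$ of rules is {\sl equicontinuous\/} if the functions $a(\cdot,c)$, where $a\in\cA$ and $c\in[0,1]$, have a common modulus of continuity.

A {\sl path\/} is a point $(c_1,\dots,c_n)\in[0,1]^n$. Its positions are
\[
U_j=\sum_{i\le j}c_i\Lambda^{1-i},\qquad u_j=\Lambda^jU_j\qquad(0\le j\le n).
\]
Thus $u_0=0$, $u_j=\Lambda(u_{j-1}+c_j)$ and $0\le U_n-U_j\le2\Lambda^{-j}$. Integrating first in $c_1$, we see that for any Borel set $\Gamma\subset\R$,
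\begin{equation}\label{eq:vol}
|\{\text{paths with }U_n\in\Gamma\}|\le|\Gamma|,
\end{equation}
with equality if $\Lambda\ge4$ and $\Gamma\subset[1/2,1]$.

Given rules $a_1,\dots,a_n$ and {\sl phases\/} $\vp=(\vp_1,\dots,\vp_n)\in(\T^\ell)^n$, define the {\sl weight\/} of a path to be
\[
\prod_{j=1}^na_j(\vp_j+u_{j-1}\lambda,c_j),
\]
and let $Z_n(\vp)$ be the integral of the weight over all paths. The average of $Z_n$ over $\vp$ is at most one. Let $B_n$ be the supremum of $Z_n(\vp)$ over all $\vp$ and all $a_1,\dots,a_n\in\cA$.

\begin{thm}\label{thm:casc}
If $\alpha$ is separated and $\cA$ is equicontinuous, then $B_n\le e^{o(n)}$.
\end{thm}

The proof occupies the rest of this section.

\subsection{General properties}
Replacing each $a$ by $(a+\eta)/(1+\eta)$, with $\eta>0$ small, divides $B_n$ by at most $(1+\eta)^n$. So we may assume that all rules in $\cA$ are bounded below by some $a_*>0$.

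For a finite measure $\nu$ on $\R$ and a function $G$ on $\T^{\ell n}$ write
\[
(\nu\star G)(\psi)=\int G(\psi+u\lambda_n)\,d\nu(u).
\]
Given $m$ rules and $\vp\in\T^{\ell m}$, let $\PP_\vp$ be the probability measure on $[0,1]^m$ with density proportional to the weight, and let $\mu_\vp$ be the law of $u_m$. Splitting a path after $m$ steps gives
\begin{equation}\label{eq:split}
Z_{m+n}(\vp,\psi)=Z_m(\vp)\,(\mu_\vp\star Z'_n)(\psi),
\end{equation}
where $Z_n'$ is formed from the last $n$ rules. Hence $B_n$ is submultiplicative, and $\sigma=\lim\frac1n\log B_n$ exists. {\it We assume from now on that $\sigma>0$}, and look for a contradiction.

For $q\ge2$ let $A_n$ be the supremum of $\|Z_n\|_q$ over all choices of rules in $\cA$. By \eqref{eq:split} and Minkowski's inequality it is also submultiplicative. So there is $\tau=\tau(q)$ such that
\begin{equation}\label{eq:fekete}
e^{\tau n}\le A_n\le e^{\tau n+o(n)}.
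\end{equation}

\begin{lem}\label{lem:q}
For every $\zeta>0$ there is $q\ge2$ with $\tau>\sigma-\zeta$.
\end{lem}

\begin{proof}
Choose $0<\delta<1/2$ so that moving the first argument of a rule by at most $\delta$ changes its value by a factor at most $e^{\zeta/2}$. Then $Z_n\ge e^{-\zeta n/2}Z_n(\vp)$ on the $\delta$-ball around any $\vp$. Hence $A_n\ge e^{-\zeta n/2}(2\delta)^{\ell n/q}B_n$, and we take $q$ large.
\end{proof}

Separation is used only in the next lemma.

\begin{lem}\label{lem:long}
There are $C_0,C_1\ge1$ such that for all $n$, all rules in $\cA$, all $\psi$ and all $T\ge\Lambda^{C_1n}$,
\[
\frac1T\int_0^TZ_n(\psi+u\lambda_n)\,du\le C_0e^{\sigma n/8}.
\]
\end{lem}

\begin{proof}
Convolve each rule, in its first argument, with the product Fej\'er kernel of degree $H$, and add $e^{\sigma/8}-1$. If $H$ is large, depending only on $\cA$, the result majorizes the rule. So $Z_n$ is majorized by a trigonometric polynomial $\tilde Z_n$ of degree at most $H$ in each variable and of mean at most $e^{\sigma n/8}$. Since $\alpha$ is separated, there is $C_1$ such that every nonzero frequency $\mathbf k$ of $\tilde Z_n$ satisfies $|\mathbf k\cdot\lambda_n|\ge\Lambda^{-C_1n}$. Take an integrable function $\Psi\ge1_{[0,1]}$ on $\R$ whose Fourier transform vanishes outside $(-1,1)$. Only the constant term of $\tilde Z_n$ contributes to $\int\Psi(u/T)\tilde Z_n(\psi+u\lambda_n)\,du$, and the lemma follows with $C_0=\int\Psi$.
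\end{proof}

\subsection{Flattening}
Choose an integer $p\ge2$ and $0<\theta<1$ with $(1/p+2\theta)\log\Lambda\le\sigma/(16C_1)$, and put $\zeta=\sigma\theta/(32p)$. Then choose $r\in\N$ so large that
\begin{equation}\label{eq:r}
B_j\le e^{(\sigma+\zeta)j}\ \ (j\ge r),\qquad10e^{-3\sigma\theta r/16}\le e^{-1},\qquad\frac{\log25}{pr}\le\frac\sigma{16C_1}.
\end{equation}
Put $R=\Lambda^{pr}\ge4$.

Let $m=prM$ with $M\in\N$, and fix $m$ rules and $\vp\in\T^{\ell m}$. Divide a path into {\sl stages\/} $i=0,\dots,M-1$, each of $pr$ steps. Let $\cF_i$ be the $\sigma$-algebra generated by $c_1,\dots,c_{ipr}$, and let
\[
V_i=\sum_{j=1}^rc_{ipr+j}\Lambda^{1-j}.
\]
Consider closed intervals of length $5\Lambda^{-r}$ with endpoints in $\Lambda^{-r}\Z$. Call stage $i$ {\sl thin\/} if $\PP_\vp(V_i\in J\mid\cF_i)\ge1/2$ for one such interval $J$. In that case let $J_i$ be the leftmost one, and say that the path is {\sl trapped\/} at stage $i$ if $V_i\in J_i$. A path is {\sl regular\/} if fewer than $\theta M$ of its stages are thin.

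\begin{lem}\label{lem:reg}
If $Z_m(\vp)\ge e^{(\sigma-\zeta)m}$, then the irregular paths have $\PP_\vp$-measure at most $2e^{-\theta M/10}$.
\end{lem}

\begin{proof}
Let $T_1$ and $T_2$ count the thin and the trapped stages. Conditioning stage by stage shows that $(4/3)^{T_1}2^{-T_2}$ has expectation at most one. Since $\log\frac43-\frac14\log2>\frac1{10}$, the event $\{T_1\ge\theta M,\ T_2\le\theta M/4\}$ has probability at most $e^{-\theta M/10}$.

Now fix a set of more than $\theta M/4$ stages, and integrate the weight over the paths trapped at all of them, starting from the last stage. Whatever the earlier steps are, a stage outside the set contributes at most $B_{pr}$. By \eqref{eq:vol}, and since rules are bounded by $\Lambda$, a stage in the set contributes at most $\Lambda^r\cdot5\Lambda^{-r}\cdot B_{(p-1)r}$. Summing over the sets and using \eqref{eq:r}, we get
\[
\PP_\vp(T_2>\theta M/4)\le10^Me^{2\zeta m-\sigma r\theta M/4}=\big(10e^{-3\sigma\theta r/16}\big)^M\le e^{-M}.\qedhere
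\]
\end{proof}

Let $\nu_\vp\le\mu_\vp$ be the image under $u_m$ of the restriction of $\PP_\vp$ to the regular paths.

\begin{lem}\label{lem:flat}
There are $k\in\N$ and $C_2$, independent of $M$, of $\vp$ and of the rules, such that $\nu_\vp^{*k}$ has a density bounded by $C_2\Lambda^{-m}e^{\sigma m/(8C_1)}$.
\end{lem}

\begin{proof}
For one path put $D_i=R^i\big(\EE[U_m\mid\cF_{i+1}]-\EE[U_m\mid\cF_i]\big)$. Up to an $\cF_i$-measurable term, $R^iU_m$ lies in $[0,2]$ and is the sum of $V_i$ and a remainder in $[0,2\Lambda^{-r}]$. Thus $|D_i|\le2$, and the inequality $|D_i|\le\Lambda^{-r}$ confines $V_i$ to an $\cF_i$-measurable interval of length $4\Lambda^{-r}$. So $\EE[D_i^2\mid\cF_i]\ge\Lambda^{-2r}/2$ unless stage $i$ is thin.

Take $k$ independent paths, indexed by $\iota$, and let $\cF_i$ now refer to all of them. Fix $z\in\R$ and put
\[
W_i=\frac{R^i}{\sqrt k}\Big(\sum_\iota\EE[U_m^{(\iota)}\mid\cF_i]-\Lambda^{-m}z\Big),\qquad Y_i=\frac1{\sqrt k}\sum_\iota D_i^{(\iota)},
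\]
so that $W_{i+1}=R(W_i+Y_i)$. Call a stage {\sl good\/} if it is thin for at most half of the paths. We claim that if $k$ is large in terms of $\Lambda,p,r$, then
\begin{equation}\label{eq:drift}
\EE\big[e^{-|W_{i+1}|}\mid\cF_i\big]\le25e^{-|W_i|}\cdot
\begin{cases}\Lambda^r/R&\text{if stage $i$ is good,}\\1&\text{otherwise.}\end{cases}
\end{equation}

Condition on $\cF_i$ and drop the index $i$. Hoeffding's lemma gives $\EE e^{sY}\le e^{2s^2}$ for real $s$. Hence the left side is at most $e^{-|W|}\EE e^{|Y|}\le2e^2e^{-|W|}$, which settles the second case. Splitting according to whether $|Y|<|W|/2$, we see that it is also at most $e^{-2|W|}+2e^{-W^2/32}$. This is less than $e^{-|W|}/R$ when $|W|$ exceeds some $W_*=W_*(R)$.

Suppose finally that $|W|\le W_*$ and the stage is good. The variance of $Y$ lies in $[\Lambda^{-2r}/4,4]$, so the centered Gaussian with that variance has density at most $6\Lambda^re^{-|x|}$. If $Y$ were this Gaussian, the left side of \eqref{eq:drift} would be at most
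\[
6\Lambda^r\int e^{-R|W+x|-|x|}\,dx\le24\,\frac{\Lambda^r}R\,e^{-|W|}.
\]
By the Berry--Esseen theorem \cite[XVI.5]{F}, for a sum of independent centered variables bounded by $b$, with total variance $\varsigma^2$, the distribution function is within $O(b/\varsigma)$ of the Gaussian one. Here $b/\varsigma\le4\Lambda^r/\sqrt k$, and $x\mapsto e^{-R|W+x|}$ has total variation $2$. So for large $k$ the error is less than $e^{-W_*}/R$. This proves \eqref{eq:drift}.

Let $G_i$ count the good stages before stage $i$. By \eqref{eq:drift}, the sequence $25^{-i}(R/\Lambda^r)^{G_i}e^{-|W_i|}$ is a supermartingale. On the event $\mathcal R$ that all $k$ paths are regular we have $G_M\ge(1-2\theta)M$. Since $R^M=\Lambda^m$, our choice of $p,\theta,r$ gives
\[
\EE\big[e^{-|W_M|}1_{\mathcal R}\big]\le(25\Lambda^r)^MR^{(2\theta-1)M}\le\Lambda^{-m}e^{\sigma m/(8C_1)}.
\]
Here $W_M=(S-z)/\sqrt k$, where $S=\sum_\iota u_m^{(\iota)}$. The event $\mathcal R$ does not depend on $c_m^{(1)}$. Given all the other steps, $S$ has a density bounded by $1/a_*$ and supported on an interval of length $\Lambda$. So the density of $\nu_\vp^{*k}$ at $z$ is at most
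\[
a_*^{-1}\PP\big(\mathcal R\cap\{|S-z|\le\Lambda\}\big)\le a_*^{-1}e^\Lambda\,\EE\big[e^{-|W_M|}1_{\mathcal R}\big].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:casc}]
Take $q$ from Lemma \ref{lem:q}, so that $\tau>\sigma-\zeta>\sigma/2$. Let $n\to\infty$, and let $m$ be the least multiple of $pr$ with $m\ge C_1n$. Choose rules with $\|Z_{m+n}\|_q\ge\frac12e^{\tau(m+n)}$. By \eqref{eq:split},
\[
\|Z_{m+n}\|_q^q=\int Z_m(\vp)^q\,\|\mu_\vp\star Z'_n\|_q^q\,d\vp.
\]
The phases with $Z_m(\vp)<e^{(\sigma-\zeta)m}$ contribute at most $(e^{(\sigma-\zeta)m}A_n)^q$, which is negligible by \eqref{eq:fekete}. Hence there is $\vp$ with $Z_m(\vp)\ge e^{(\sigma-\zeta)m}$ and
\[
\|\mu_\vp\star Z_n'\|_q\ge e^{\tau(m+n)}/(4A_m)\ge e^{\tau n-o(n)}.
\]
By Lemma \ref{lem:reg} the irregular paths contribute at most $2e^{-\theta M/10}A_n$ to this norm. So the lower bound $e^{\tau n-o(n)}$ holds with $\nu=\nu_\vp$ in place of $\mu_\vp$.

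The part of $Z'_n$ where it is less than $e^{\sigma n/2}$ is negligible as well. Since $Z_n'\le\Lambda^n$, the rest splits into $O(n)$ dyadic level sets. One of them, $\Sigma=\{\gamma\le Z_n'<2\gamma\}$ with $\gamma\ge e^{\sigma n/2}$, satisfies $\gamma\|\nu\star1_\Sigma\|_q\ge e^{\tau n-o(n)}$. Also $\gamma|\Sigma|^{1/q}\le A_n$ and $0\le\nu\star1_\Sigma\le1$. Therefore
\begin{equation}\label{eq:big}
\|\nu\star1_\Sigma\|_2^2\ge\|\nu\star1_\Sigma\|_q^q\ge e^{-o(n)}|\Sigma|>0.
\end{equation}

On the other hand, $\nu^{*k}$ is supported on $[0,2k\Lambda^m]$, and $1_\Sigma\le e^{-\sigma n/2}Z_n'$. Lemmas \ref{lem:flat} and \ref{lem:long} give $\nu^{*k}\star1_\Sigma\le C_3e^{-\sigma n/4}$ everywhere, with $C_3$ independent of $n$. The integral of this function is at most $|\Sigma|$. By Parseval's identity and Jensen's inequality,
\[
\Big(\frac{\|\nu\star1_\Sigma\|_2^2}{|\Sigma|}\Big)^k\le\frac{\|\nu^{*k}\star1_\Sigma\|_2^2}{|\Sigma|}\le C_3e^{-\sigma n/4}.
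\]
As $k$ is fixed, this contradicts \eqref{eq:big}.
\end{proof}

\section{Geometric progressions with arbitrary phases}\label{sec:game}

For $\vp\in\T^n$ we denote the individual coordinates by $\vp(1),\dots,\vp(n)$, keeping subscripts for blocks as in \S\ref{sec:defs}. For $\Omega\subset\T$ put
\[
K_n(\Omega,\vp)=\{u\in\R:\alpha^iu+\vp(i)\in\Omega\text{ for }1\le i\le n\}.
\]

\subsection{An upper estimate}

\begin{prop}\label{prop:up}
Let $\alpha$ be separated, let $\Omega'\subset\T$ be closed, and let $\max(|\Omega'|,1/\alpha)<w'<1$. Then there are arbitrarily large $L$ such that $|K_L(\Omega',\vp)\cap[0,1]|\le(w')^L$ for all $\vp\in\T^L$.
\end{prop}

\begin{proof}
Take $v$ with $\max(|\Omega'|,1/\alpha)<v<w'$. Choose $r\in\N$ and a continuous $f:\T\to[0,1]$ with $\int f\le v$ which equals one on the closed $2\alpha^{-r}$-neighborhood of $\Omega'$. Choose $\ell>r$ with $\Lambda=\alpha^\ell\ge4$ and $v^{\ell-r}<(w')^\ell$. Then
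\[
a(\psi,c)=\prod_{i=1}^{\ell-r}v^{-1}f\big(\alpha^ic+\psi(i)\big)
\]
is a rule; we use it at every step. For $i\le\ell-r$ and $j\le n$, the numbers $\alpha^{(j-1)\ell+i}U_n$ and $\alpha^{(j-1)\ell+i}U_j=\alpha^i(u_{j-1}+c_j)$ differ by at most $2\alpha^{-r}$. So every path with $U_n\in K_{\ell n}(\Omega',\vp)$ has weight $v^{-(\ell-r)n}$. By the case of equality in \eqref{eq:vol},
\[
|K_{\ell n}(\Omega',\vp)\cap[1/2,1]|\le B_nv^{(\ell-r)n}.
\]
Changing $\vp$ gives the same bound on $[0,1/2]$. Now apply Theorem \ref{thm:casc}.
\end{proof}

\subsection{A game}
Consider the following game, in the spirit of Schmidt's \cite{Sc}. Its parameters are a closed set $\Omega_0\subset\T$, a length $0<t\le1$ and $g\in\N$. Bob names any $\vp\in\T^g$. Alice wins if she can find two closed intervals of length $t\alpha^{-g}$, with disjoint interiors, in $K_g(\Omega_0,\vp)\cap[0,t]$. After rescaling by $\alpha^g$ the game can be repeated in each of them.

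Say that $\Omega\subset\T$ {\sl branches at\/} $\alpha$ if Alice can always win, for some $t$, some $g$ and some closed $\Omega_0$ in the interior of $\Omega$. The next lemma uses classical nested interval arguments; compare \cite{T} and \cite{Kz}.

\begin{lem}\label{lem:branch}
The set $\Omega$ branches at $\alpha$ in each of the following cases:
\begin{itemize}
\item[(a)] its interior contains a closed arc $\Omega_0$ of length $v$, where $2/\alpha<v<1$;
\item[(b)] its interior contains the complement $\Omega_0$ of an open arc of length at most $1/(4g\alpha^g)$, where $\alpha^g\ge2g+6$.
\end{itemize}
\end{lem}

\begin{proof}
(a) A closed interval of length $s\ge1$ has a subinterval of length $s'=\min(v,(s-1+v)/2)$ lying, modulo one, in any given translate of $\Omega_0$. Indeed, the left endpoint ranges over an interval of length $s-s'\ge1-(v-s')$, and it has to hit a closed arc of length $v-s'$.

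Put $t=t_0=v/2$ and $t_{i+1}=\min(v,(\alpha t_i-1+v)/2)$. Since $\alpha>2$, induction gives $t_i\ge v/2$ and $t_{i+1}\ge\min(v,t_i+(\alpha v-2)/4)$. Hence $t_{g-1}=v$ for some $g$. By the first paragraph, $K_i(\Omega_0,\vp)\cap[0,t]$ contains an interval of length $t_i\alpha^{-i}$ for each $i<g$. Take $i=g-1$ and multiply this interval by $\alpha^g$. Each half of the result is longer than one, and so contains a subinterval of length $v/2$ on which the last condition holds.

(b) Put $t=\alpha^{-g}/2$. Each of the $g$ conditions removes from $[0,t]$ at most one interval, of length at most $t/(2g)$. At most $g+1$ closed intervals remain, of total length at least $t/2$. They contain at least $\alpha^g/2-(g+1)\ge2$ intervals of length $t\alpha^{-g}$ with disjoint interiors.
\end{proof}

\subsection{A lower estimate}\label{sec:low}
Let $\alpha$ be separated. Suppose that Alice wins the game with parameters $\Omega_0,t,g$, where $\Omega_0\ne\T$ is a finite union of closed arcs, and let $w_0=|\Omega_0|$. Fix $0<h\le\min(t,1/4)$, and for $k=1,2,\dots$ let $\Omega_k$ be the closed $kh$-neighborhood of $\Omega_0$. Put
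\[
\Gamma_n^k(\vp)=\big\{c:[c,c+t\alpha^{-n}]\subset K_n(\Omega_k,\vp)\cap[0,t]\big\},\qquad N_n^k(\vp)=\alpha^n|\Gamma_n^k(\vp)|.
\]
Our goal is

\begin{prop}\label{prop:low}
If $\alpha^s<\alpha w_0$, then there are arbitrarily large $L$ such that $N_L^3(\vp)\ge\alpha^{sL}$ for all $\vp\in\T^L$.
\end{prop}

We start with three observations. First, if $g$ divides $n$, repeating the game gives $2^{n/g}$ points of $\Gamma_n^0(\vp)$ at mutual distances at least $t\alpha^{-n}$. Each of them, except the last, stays in $\Gamma_n^1(\vp)$ when moved to the right by at most $h\alpha^{-n}$. Hence
\begin{equation}\label{eq:safe}
N_n^1(\vp)\ge(2^{n/g}-1)h\quad\text{for all }\vp.
\end{equation}

Second, fix $c\in[0,t-t\alpha^{-n}]$. The set of $\vp$ with $c\in\Gamma_n^1(\vp)$ is a product. Its $i$th factor has measure at least $w_0-O(\alpha^{i-n})$. It also has measure at least $h$, since $\Omega_0$ must contain an arc of length $t$. So for some $\kappa>0$ independent of $n$,
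\begin{equation}\label{eq:mean}
\int N_n^1\ge\kappa(\alpha w_0)^n.
\end{equation}

Third, for any block length $\ell$ and any path as in \S\ref{sec:defs},
\begin{equation}\label{eq:concat}
c_j\in\Gamma_\ell^k(\vp_j+u_{j-1}\lambda)\text{ for all }j\le n\quad\Longrightarrow\quad U_n\in\Gamma^k_{\ell n}(\vp).
\end{equation}
Indeed, the intervals $[U_j,U_j+t\Lambda^{-j}]$ are then nested, and the conditions in the $j$th block hold on the $j$th interval.

To turn the sets $\Gamma_\ell^k$ into rules, put
\[
b^k(\psi,c)=\max\Big(0,\,1-h^{-1}\operatorname{dist}\big(\psi,\{\psi':c\in\Gamma_\ell^k(\psi')\}\big)\Big),
\]
with value zero if the set is empty, and put $I^k(\psi)=\Lambda\int_0^1b^k(\psi,c)\,dc$. These functions are Lipschitz in $\psi$, uniformly in $c$. The function $b^k(\psi,\cdot)$ equals one on $\Gamma^k_\ell(\psi)$ and vanishes outside $\Gamma_\ell^{k+1}(\psi)$. In particular $N_\ell^k\le I^k\le\Lambda$.

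We first treat random phases, replacing the arithmetic mean in \eqref{eq:mean} by a geometric one.

\begin{lem}\label{lem:bet}
If $\alpha^s<\alpha w_0$, then $\int\log N_n^2>sn\log\alpha$ for arbitrarily large multiples $n$ of $g$.
\end{lem}

\begin{proof}
Fix $0<\theta<1$ and a large multiple $\ell$ of $g$. Write $b=b^1$, $I=I^1$ and $\bar I=\int I$. By \eqref{eq:safe} we may assume that $I\ge2$ everywhere. Consider the {\sl full rule\/} $\Lambda b/\bar I$ and the {\sl bets\/}
\[
\frac{\Lambda b(\psi,c)}{I(\psi)}\Big(1\pm\frac1\Lambda\Big(\frac{I(\psi+\omega)}{\bar I}-1\Big)\Big),\qquad\omega\in\T^\ell.
\]
They have integral one and values in $[0,\Lambda]$, and they form an equicontinuous family.

Let $\vp_1,\vp_2,\dots$ be independent and uniform in $\T^\ell$. We choose the rules one at a time, starting from $Z_0=1$. Given the first $j-1$ rules and phases, let $\Phi_j(\psi)$ be the average of $I(\psi+u_{j-1}\lambda)/\bar I$ over paths of length $j-1$, with respect to their normalized weight. This function is positive and continuous, and its mean is one. Put $\Delta_j=\max|\Phi_j-1|\le\Lambda$.

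If the $j$th rule is full, then $Z_j/Z_{j-1}=\Phi_j(\vp_j)$. When $\Delta_j\le1/2$, the logarithm of this ratio has conditional expectation at least $-\Delta_j^2$. If the rule is a bet, then
\[
Z_j/Z_{j-1}=1\pm\big(\Phi_j(\vp_j+\omega)-1\big)/\Lambda.
\]
Whenever we bet, we look at $\vp_j$ first. We then choose the sign and $\omega$, the latter from a fixed countable dense set, so that this ratio is at least $1+\Delta_j/(2\Lambda)$. Its logarithm is then at least $\Delta_j/(4\Lambda)$.

Put $\delta=\theta/(4\Lambda)$. If $\Delta_j>\delta$, we bet. If $\Delta_j\le\delta$, we toss an independent coin, and bet with probability $\theta$ and use the full rule otherwise. The conditional expectation of $\log(Z_j/Z_{j-1})$ is at least $\delta/(4\Lambda)$ in the first case, and at least $\theta\Delta_j/(4\Lambda)-\Delta_j^2\ge0$ in the second. Theorem \ref{thm:casc} applies to every outcome, so
\[
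0\le\frac\delta{4\Lambda}\,\EE\,\#\{j\le n:\Delta_j>\delta\}\le\EE\log Z_n\le\log B_n\le o(n).
\]
Thus the number $F$ of full rules among the first $n$ has $\EE F\ge(1-\theta)n-o(n)$.

Every weight is at most $\Lambda^n\bar I^{-F}$. By \eqref{eq:concat}, it vanishes unless $U_n\in\Gamma^2_{\ell n}(\vp)$. So \eqref{eq:vol} gives $Z_n\le\bar I^{-F}N^2_{\ell n}(\vp)$, and therefore
\[
\int\log N_{\ell n}^2\ge\big((1-\theta)n-o(n)\big)\log\bar I.
\]
By \eqref{eq:mean}, $\log\bar I\ge\ell\log(\alpha w_0)+\log\kappa$. It remains to take $\theta$ small and $\ell$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
By Lemma \ref{lem:bet} and \eqref{eq:safe}, we can choose a new block length $\ell$ such that $I=I^2$ satisfies $I\ge2$ and $\int\log I>s\log\Lambda$. Write $b=b^2$ and $m_\beta=\int I^{-\beta}$. As $\beta\to0$, $m_\beta^{-1/\beta}$ tends to $\exp\int\log I$. Fix $\beta>0$ with
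\[
m_\beta^{-1/\beta}>\Lambda^s\qquad\text{and}\qquad\Lambda^\beta\le2.
\]
Then $m_\beta\ge1/2$, so $a=\Lambda bI^{-1-\beta}/m_\beta$ is a rule. Let $B_n$ refer to the family $\{a\}$.

Now let $\vp\in\T^{\ell n}$ be arbitrary. The weight defined by the rule $\Lambda b/I$ is the density of a probability measure $\PP$ on paths. Writing $I_j=I(\vp_j+u_{j-1}\lambda)$, we have $\EE\prod_{j\le n}I_j^{-\beta}\le m_\beta^nB_n$. By Markov's inequality, with probability at least $1/2$,
\[
\prod_{j\le n}I_j\ge G,\qquad\text{where }G=(2B_n)^{-1/\beta}m_\beta^{-n/\beta}.
\]
On this event the density of $\PP$ is at most $\Lambda^n/G$. By \eqref{eq:concat}, $U_n\in\Gamma_{\ell n}^3(\vp)$ almost surely. So \eqref{eq:vol} gives $N^3_{\ell n}(\vp)\ge G/2$. By Theorem \ref{thm:casc}, this exceeds $\Lambda^{sn}$ for all large $n$, uniformly in $\vp$.
\end{proof}

\section{The dimension formula}\label{sec:dim}

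We can now prove a more general result. Theorem \ref{thm:main} follows from it and Lemma \ref{lem:branch}, on taking $\xi=1$, $\Omega=(-\ve,\ve)$ and $X_0$ close to $X$.

\begin{thm}\label{thm:precise}
Let $\Omega\subset\T$ have measure $w\in(0,1)$ and boundary of measure zero. Let $\xi>0$, let $(y_n)$ be any real sequence, and put
\[
E=\{x>1:\xi x^n-y_n\in\Omega\text{ for all large }n\},\qquad d(X)=\max\Big(0,\frac{\log(wX)}{\log X}\Big).
\]
Then $\dim(E\cap(1,X])\le d(X)$ for every $X>1$. If $1\le X_0<X$ and $\Omega$ branches at every $\alpha\in(X_0,X)$, then $\dim(E\cap(X_0,X))=d(X)$.
\end{thm}

Note that $d$ is continuous and nondecreasing. The link with \S\ref{sec:game} is the following lemma, in which $\rho_n(x)=1/(\xi nx^{n-1})$.

\begin{lem}\label{lem:lin}
Given $\alpha>1$, $L\in\N$ and $h>0$, every sufficiently short compact interval $V$ centered at $\alpha$ has the following property. For all large $n$, all $x\in V$ and all $u\in[0,1]$, the point $x'=x+u\rho_n(x)$ satisfies
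\[
|\xi(x')^{n+i}-\xi x^{n+i}-\alpha^iu|\le h\quad(1\le i\le L),\qquad\Big|\frac{\alpha^L\rho_{n+L}(x')}{\rho_n(x)}-1\Big|\le h.
\]
\end{lem}

\begin{proof}
Uniformly on compact subsets of $(1,\infty)$ we have $n\rho_n(x)\to0$, and hence $(x'/x)^{n+L}\to1$. By the mean value theorem, $\xi(x')^{n+i}-\xi x^{n+i}=x^iu+o(1)$. Likewise $\rho_{n+L}(x')/\rho_n(x)=x^{-L}+o(1)$.
\end{proof}

We always apply the lemma with the phases $\vp(i)=\xi x^{n+i}-y_{n+i}$, $1\le i\le L$.

\begin{proof}[Proof of Theorem \ref{thm:precise}]
{\it The upper bound.} Let $\eta>0$. By Lemma \ref{lem:sep} and countable stability of dimension, it suffices to find, for each separated $\alpha\le X$, a neighborhood $V$ with $\dim(E\cap V)\le d(\alpha)+\eta$.

Choose $w'$ with $\max(w,1/\alpha)<w'<1$ and $\log(\alpha w')/\log\alpha<d(\alpha)+\eta$. Choose $0<h\le1/4$ so that the closed $2h$-neighborhood $\Omega'$ of $\Omega$ has measure less than $w'$. Take $L$ from Proposition \ref{prop:up}, so large that $\alpha^L>2$ and $P=2h^{-1}(\alpha w')^L$ satisfies $\log P/\log(\alpha^L/2)<d(\alpha)+\eta$. Take $V$ from Lemma \ref{lem:lin}. For large $n_0$, let $E'$ be the set of $z\in V$ with $\xi z^n-y_n\in\Omega$ for all $n>n_0$. It is enough to bound $\dim E'$.

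Call $[x,x+\rho_n(x)]$, with $x\in V$ and $n\ge n_0$, a cell of level $n$. Suppose that its point $x+u\rho_n(x)$ lies in $E'$. By Lemma \ref{lem:lin}, the $h\alpha^{-L}$-neighborhood of $u$ lies in $K_L(\Omega',\vp)$. Hence any $h\alpha^{-L}$-separated set of such $u$ has at most $P$ elements. The part of $E'$ in the cell is therefore a union of at most $P$ sets of diameter at most $2h\alpha^{-L}\rho_n(x)$. Each of these sets lies in the cell of level $n+L$ starting at its infimum, whose length is between $\frac12\alpha^{-L}\rho_n(x)$ and $2\alpha^{-L}\rho_n(x)$. Iterating, we cover $E'$ by $O(P^j)$ intervals of length $O((2\alpha^{-L})^j)$ for every $j$. This gives the bound.

\smallskip
{\it The lower bound.} We may assume that $d(X)>0$. Let $0<s<d(X)$. By Lemma \ref{lem:sep} there is a separated $\alpha\in(X_0,X)$ with $\alpha^s<\alpha w$. Take parameters $\Omega_0,t,g$ showing that $\Omega$ branches at $\alpha$. Enlarging $\Omega_0$ within the interior of $\Omega$, we may assume that it is a finite union of closed arcs with $\alpha^s<\alpha|\Omega_0|$. Choose $h$ as in \S\ref{sec:low} so small that $\Omega_5\subset\Omega$. Take a large $L$ from Proposition \ref{prop:low}, and $V\subset(X_0,X)$ from Lemma \ref{lem:lin}.

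We construct a Cantor set from intervals $J(x,n)=[x,x+t\rho_n(x)]$, starting with $J_0=J(\alpha,n_0)\subset V$ for a large $n_0$. Given $J(x,n)$, take a maximal $3t\alpha^{-L}$-separated subset of $\Gamma_L^3(\vp)$. It has at least $\alpha^{sL}/6$ elements. Discard the largest, and keep exactly $P=\lceil\alpha^{sL}/7\rceil$ of the others. For each element $c$ that is kept, declare $J(x+c\rho_n(x),n+L)$ to be a child of $J(x,n)$.

In the coordinate $u$, this child lies in $[c,c+(1+h)t\alpha^{-L}]$. So the children lie in $J(x,n)$, they have length at least $\frac12\alpha^{-L}|J(x,n)|$, and the gaps between them are at least $\alpha^{-L}|J(x,n)|$. Moreover $[c,c+(1+h)t\alpha^{-L}]\subset K_L(\Omega_4,\vp)$. By Lemma \ref{lem:lin}, every point $z$ of a child satisfies $\xi z^{n+i}-y_{n+i}\in\Omega_5\subset\Omega$ for $1\le i\le L$. The limit set is therefore contained in $E\cap V$.

Give each interval of generation $j$ mass $P^{-j}$. A set of diameter less than $(2\alpha^L)^{-j}|J_0|$ meets at most one of these intervals. By the mass distribution principle, the limit set has dimension at least $\log P/\log(2\alpha^L)$. Now let $L\to\infty$ and then $s\to d(X)$.
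\end{proof}

\section{Concluding remarks}\label{sec:rem}

\subsection{Integer parts of powers}
Let $D$ be a nonempty proper subset of $\{0,\dots,m-1\}$. Apply Theorem \ref{thm:precise} and Lemma \ref{lem:branch}(a) with $\xi=1/m$, $y_n=0$ and $\Omega=\bigcup_{j\in D}[j/m,(j+1)/m)$. For every $X>2m$, the set of $x\in(1,X]$ such that $\lfloor x^n\rfloor\bmod m$ lies in $D$ for all large $n$ has dimension
\[
1-\frac{\log(m/\#D)}{\log X}.
\]
For instance, if $X>4$, the numbers in $(1,X]$ whose powers eventually have even integer parts form a set of dimension $1-\log2/\log X$.

\subsection{The remaining range}\label{sec:range}
For $2\ve X\le1$ the dimension in \eqref{eq:main} is zero, and for $2\ve X>2$ it equals the right side. We expect equality for $1<2\ve X\le2$ as well, but in that range we have proved it only under the last condition of Theorem \ref{thm:main}.

A better strategy for Alice cannot close this gap. Suppose that $\alpha<1/\ve-1$. An interval of length at most $2\ve$, multiplied by $\alpha$, has length less than $2-2\ve$. So Bob can place the next target so that the interval meets only one of its integer translates. He can do this at every step, and hence $(-\ve,\ve)$ does not branch at $\alpha$. A proof for the whole range would have to show that a single choice of phases cannot have this effect on many intervals at once.

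\end{document}
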